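\documentclass[10pt,letterpaper,oneside,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\B}{\mathsf{B}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\BU}{\mathit{BU}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Shape Equivalences Need Not Be Strong}
\author{Claude}
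\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a map of topological spaces that is a shape equivalence but not a strong shape equivalence. This settles, for general spaces, a question that goes back to the beginnings of strong shape theory. Our map restricts functions with values in a fixed simply connected polyhedron along an inclusion of classifying spaces of uncountable groups. Its source and target may be taken to be Tychonoff spaces of weight at most $\aleph_1$, or Hausdorff $k$-spaces. The obstruction to being strong is a commutator that vanishes in every nilpotent quotient, and we detect it with infinitely divisible classes in the $K$-theory of compacta. It follows that shape equivalences are not stable under homotopy pushouts. We do not settle the special case of maps between compacta.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

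We compare the two standard notions of equivalence in the shape theory of topological spaces. A map $f : X \to Y$ is a \emph{shape equivalence} if it induces a bijection $[Y,P] \to [X,P]$ for every ANR $P$. It is a \emph{strong shape equivalence} if, in addition, every homotopy between two composites $v_0f, v_1f : X \to P$ comes, up to deformation, from a homotopy between $v_0$ and $v_1$. We prove that the first condition does not imply the second (Theorem~\ref{main}). Here is an outline of the problem and of its solution.

\subsubsection*{Shape versus strong shape (Section~\ref{background})}

For compacta, the question of whether the two notions agree is a form of Chapman and Siebenmann's problem on weak proper homotopy equivalences~\cite{CS}; see \cite{DS81,DS90}. Edwards and Hastings showed that a shape equivalence of compacta can be \emph{replaced} by a strong one~\cite{EH}, which leaves open whether it \emph{is} one. Strong shape theory was later extended to all topological spaces~\cite{DN91,Mar}, with a treatment of $k$-spaces through function spaces in~\cite{DN02}. As far as we know, no map separating the two notions had been found even in this generality.

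The closest earlier example concerns inverse systems instead of spaces. The unsplit homotopy idempotent found by Dydak and Minc and by Freyd and Heller~\cite{FH} gives a map of towers of infinite complexes that is invertible in the unpointed pro-homotopy category but is not coherently invertible. One cannot simply pass to the limit. A map out of the limit of a tower of noncompact complexes need not factor through any term, so the limit need not have the shape of the tower.

\subsubsection*{Restriction is a shape equivalence (Sections~\ref{groups} and~\ref{shape})}

We avoid this difficulty by using systems of length $\omega_1$. Our starting point is the group
\[
G \ \coloneqq \ \bigl\langle\, g_\alpha \ \ (\alpha < \omega_1) \ \bigm| \ [\,g_\alpha,\ g_\beta g_\gamma g_\beta^{-1}\,] = 1 \ \ (\gamma < \beta < \alpha) \,\bigr\rangle
\]
and its subgroup $H$ generated by the elements $g_\beta g_\gamma g_\beta^{-1}$ with $\gamma<\beta$. Every countable subgroup of $G$ is conjugate into $H$. Inclusions with this kind of property are familiar from the failure of Whitehead-type theorems in the unpointed homotopy category~\cite{Hel,AC}. We show that the restriction map of function spaces
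\[
f \ : \ W^{\B G} \to W^{\B H}
\]
is a shape equivalence for every simply connected separable ANR $W$ (Theorem~\ref{isshape}). The point is that a map from either space to an ANR depends on only countably many cells. The proof of this fact adapts the classical factorization argument for maps on Cartesian products~\cite{Eng}.

\subsubsection*{Transfinite commutators are essential (Section~\ref{essential})}

Each element of $G$ defines a self-homotopy of the evaluation map $W^{\B G} \to W$. We need to choose $W$ so that the self-homotopies defined by $g_0$ and $g_\alpha$ fail to commute for every infinite $\alpha$. No map from a finite complex to $W^{\B G}$ can witness this failure.

We use maps from infinite-dimensional compacta instead. Following Kahn's use of the Adams map~\cite{Kahn}, we build a compactum carrying a nonzero $K$-theory class that factors into classes of rank zero along a given countable ordinal (Proposition~\ref{chains}). We then substitute the factors into a representation of $G$ by automorphisms of a free simplicial group (Theorem~\ref{detect}). As in Waldhausen's work~\cite{Wal}, free simplicial groups serve as a strict model for linear algebra over the sphere.

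\subsubsection*{Restriction is not a strong shape equivalence (Section~\ref{notstrong})}

A self-homotopy that descends along $f$ depends on countably many cells of $\B H$, and so it commutes with some $g_\alpha$ with $\alpha$ infinite. Hence the one defined by $g_0$ does not descend. We deduce that the forgetful functor from strong shape to shape does not reflect isomorphisms, and that a homotopy pushout of a shape equivalence need not be a shape equivalence (Corollary~\ref{pushout}).

\subsection*{Scope of the result}

The construction takes place in ZFC and works equally well with base points. Our spaces are neither compact nor metrizable. In particular, we make no claim about shape equivalences between compacta.

\section{Setting}

We work with arbitrary topological spaces and the ordinary product topology. A \emph{map} is a continuous function, a \emph{compactum} is a compact metrizable space, and an \emph{ANR} is an absolute neighborhood retract for metric spaces. For a Hausdorff space $X$, we write $kX$ for the associated $k$-space, whose closed sets are the sets that meet every compact subset of $X$ in a closed set.

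\subsection*{Notational conventions}

\begin{itemize}
\item We write $I$ for the unit interval and $[X,P]$ for the set of free homotopy classes.
\item The letters $\alpha,\beta,\gamma,\delta,\theta$ denote countable ordinals. The letter $\lambda$ denotes a nonzero limit ordinal, countable unless we say otherwise.
\item For a group or simplicial group $Q$, the CW complex $\B Q$ is the realization of the nerve of $Q$. It has a single vertex $\ast$. Subgroups give subcomplexes, and intersections of subgroups give intersections of subcomplexes. An element $g$ of a group also denotes the corresponding loop $I \to \B Q$.
\end{itemize}

\section{Topological background}\label{background}

\subsection{Shape equivalences}

For spaces $X$ and $P$, let $\Pi(X,P)$ be the groupoid whose objects are the maps $X \to P$ and whose morphisms are the homotopies $X \times I \to P$, taken up to homotopy relative to $X \times \partial I$.

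\begin{definition}
Let $f : X \to Y$ be a map.
\begin{enumerate}
\item It is a \emph{shape equivalence} if $f^* : [Y,P] \to [X,P]$ is bijective for every ANR $P$.
\item It is a \emph{strong shape equivalence} if $f^* : \Pi(Y,P) \to \Pi(X,P)$ is essentially surjective and full for every ANR $P$.
\end{enumerate}
\end{definition}

\noindent These are the maps that become invertible in the shape category and in the strong shape category, respectively~\cite{DN91,Mar}.

\begin{notation}
We write $\pi(X,u)$ for the automorphism group of $u$ in $\Pi(X,P)$. If $X$ is a compactum, then this is the fundamental group of the function space $P^X$ at $u$.
\end{notation}

\noindent If $f$ is a strong shape equivalence, then $f^* : \pi(Y,v) \to \pi(X,vf)$ is surjective for every map $v$ from $Y$ to an ANR. This is the property that our example will violate.

\subsection{Function spaces}

Let $L$ be a CW complex and $W$ a separable metrizable space. We give the set $W^L$ of maps the compact-open topology.

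\begin{note}\label{functions}
Every compact subset of $L$ lies in a finite subcomplex. Therefore, $W^L$ is the inverse limit of the separable metrizable spaces $W^{L'}$ as $L'$ ranges over the finite subcomplexes. This has the following consequences.
\begin{enumerate}
\item The preimages of open subsets of the spaces $W^{L'}$ form a base of $W^L$.
\item The space $W^L$ is Tychonoff. It is separable metrizable if $L$ is countable, and it has weight at most $\aleph_1$ if $L$ has $\aleph_1$ cells.
\item A function $Z \to W^L$ is continuous if and only if its adjoint $Z \times L' \to W$ is continuous for every finite $L'$. In particular, a homotopy $L_1 \times I \to L_2$ induces a homotopy $W^{L_2} \times I \to W^{L_1}$.
\end{enumerate}
\end{note}

\subsection{\texorpdfstring{$K$}{K}-theory of compacta}

For a compactum $T$, we have the ring $\KU^0(T) = [T,\Z \times \BU]$ and its ideal $[T,\BU]$ of classes of rank zero. We call a class \emph{nonzero mod $3$} if its image in $K$-theory with $\Z/3$ coefficients is nonzero.

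\begin{lemma}\label{kunneth} $ $
\begin{enumerate}
\item An external product of classes that are nonzero mod $3$ is nonzero mod $3$.
\item Let $T$ be the limit of an inverse sequence of compacta $T_0 \leftarrow T_1 \leftarrow \cdots$. If a class on $T_0$ is nonzero mod $3$ on every $T_n$, then it is nonzero mod $3$ on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an ANR $P$, the functor $[-,P]$ takes limits of inverse sequences of compacta to colimits. This gives (2). Mod $3$ $K$-theory is a multiplicative theory whose coefficients form a graded field, so it has a K\"unneth isomorphism on finite complexes. Since every compactum is the limit of a sequence of finite polyhedra, the isomorphism extends to compacta. This gives (1).
\end{proof}

\begin{lemma}\label{adams}
There are a finite complex $M$, a class $b \in \KU^0(M)$ of rank zero that is nonzero mod $3$, and a map $\mu : M \times M \to M$ such that $\mu^*b = b \times b$.
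\end{lemma}
\begin{proof}
Let $M \coloneqq S^{m-1} \cup_3 e^m$. Adams proved that for all sufficiently large even $m$ there is a map $A : S^4 \wedge M \to M$ inducing an isomorphism on reduced $K$-theory~\cite[Theorem 1.7]{Adams}. Take $m$ divisible by $8$.

Let $y$ generate the reduced $K$-theory of $S^4$, and let $z$ be its $(m/4)$-th external power, which generates that of $S^m$. Let $q : M \to S^m$ be the collapse map. Then $b \coloneqq q^*z$ generates the second summand of $\KU^0(M) = \Z \oplus \Z/3$, so it is nonzero mod $3$. We have $A^*b = \pm\, y \times b$. As $m/4$ is even, the $(m/4)$-fold iterate $S^m \wedge M \to M$ of $A$ pulls $b$ back to $z \times b$. Let $\mu$ be its composite with the map $M \times M \to S^m \wedge M$ induced by $q$ and $\id_M$.
\end{proof}

\section{A pair of groups}\label{groups}

\begin{definition}
Let $G$ be the group with generators $g_\alpha$ for $\alpha<\omega_1$ and relations
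\[
[\,g_\alpha,\ g_\beta g_\gamma g_\beta^{-1}\,] = 1 \qquad (\gamma<\beta<\alpha<\omega_1).
\]
Define the countable subgroups
\[
G_\alpha \coloneqq \langle\, g_\gamma \mid \gamma<\alpha \,\rangle, \qquad H_\alpha \coloneqq \langle\, g_\beta g_\gamma g_\beta^{-1} \mid \gamma<\beta<\alpha \,\rangle \ \subseteq \ G_\alpha,
\]
and let $H \coloneqq \bigcup_\alpha H_\alpha$. Finally, define $c_\alpha : G_\alpha \to G$ by $c_\alpha(g) \coloneqq g_\alpha g g_\alpha^{-1}$.
\end{definition}

\noindent We set $G_{\omega_1} \coloneqq G$ and $H_{\omega_1} \coloneqq H$. Both families of subgroups are increasing, and at a limit ordinal each is the union of its earlier members.

\begin{lemma}\label{pair} $ $
\begin{enumerate}
\item There is a retraction $r_\alpha : G \to G_\alpha$ that kills $g_\beta$ for all $\beta \geq \alpha$.
\item The homomorphism $c_\alpha$ is the identity on $H_\alpha$, and its image is $H_{\alpha+1}$.
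\item We have $G_\alpha \cap H = H_\alpha$.
\item For every limit ordinal $\lambda \leq \omega_1$, the inclusion $H_\lambda \to G_\lambda$ induces an isomorphism on integral homology.
\end{enumerate}
\end{lemma}
\begin{proof}
Killing the generators of index at least $\alpha$ trivializes every relation whose largest index is at least $\alpha$ and leaves the other relations unchanged. This proves (1). It also shows that $G_\alpha$ is presented by the generators and relations with indices below $\alpha$.

The relations say that $g_\alpha$ centralizes $H_\alpha$. Hence $c_\alpha(G_\alpha)$ contains $H_\alpha$. As it is generated by the elements $g_\alpha g_\gamma g_\alpha^{-1}$ with $\gamma<\alpha$, it equals $H_{\alpha+1}$. This proves (2).

By the presentation just found, $G_{\beta+1}$ is the HNN extension of $G_\beta$ whose stable letter $g_\beta$ centralizes $H_\beta$. Britton's lemma~\cite[Section IV.2]{LS} gives
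\[
G_\beta \cap H_{\beta+1} \ = \ G_\beta \cap g_\beta G_\beta g_\beta^{-1} \ = \ H_\beta.
\]
An element of $G_\alpha \cap H$ outside $H_\alpha$ would lie in $H_{\beta+1} \setminus H_\beta$ for some $\beta \geq \alpha$, which contradicts this identity. This proves (3).

For (4), recall that homology commutes with directed unions and that inner automorphisms act trivially on it. A class of $G_\lambda$ comes from some $G_\beta$ with $\beta<\lambda$. Conjugating by $g_\beta \in G_\lambda$ shows that it comes from $H_{\beta+1}$. Next, consider a class of $H_\lambda$ that vanishes in $G_\lambda$. For some $\beta<\lambda$, it comes from a class of $H_\beta$ that vanishes in $G_\beta$. Applying $c_\beta$ shows that it vanishes in $H_{\beta+1}$.
\end{proof}

\begin{note}\label{eventually}
Put $r_{\omega_1} \coloneqq \id_G$. Each $g \in G$ is a word in finitely many generators. Hence for every limit ordinal $\lambda \leq \omega_1$, we have $r_\beta(g) = r_\lambda(g)$ for all sufficiently large $\beta<\lambda$.
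\end{note}

\section{Restriction is a shape equivalence}\label{shape}

Throughout this section, $W$ is a simply connected separable ANR.

\subsection{The countable stages}

Define
\[
X \coloneqq W^{\B G}, \qquad Y \coloneqq W^{\B H}, \qquad X_\alpha \coloneqq W^{\B G_\alpha}, \qquad Y_\alpha \coloneqq W^{\B H_\alpha}.
\]
The spaces $X_\alpha$ and $Y_\alpha$ are separable metrizable. We have restriction maps
\[
f : X \to Y, \qquad f_\alpha : X_\alpha \to Y_\alpha, \qquad p_\alpha : X \to X_\alpha, \qquad q_\alpha : Y \to Y_\alpha.
\]
In addition, $r_\alpha : G \to G_\alpha$ induces $\sigma_\alpha : X_\alpha \to X$, and $c_\alpha : G_\alpha \to H$ induces $e_\alpha : Y \to X_\alpha$.

\begin{lemma}\label{stages} $ $
\begin{enumerate}
\item We have $q_\alpha f = f_\alpha p_\alpha$, \ $p_\alpha\sigma_\alpha = \id$, and $f_\alpha e_\alpha = q_\alpha$.
\item There is a homotopy $\eta_\alpha : X \times I \to X_\alpha$ from $p_\alpha$ to $e_\alpha f$ that is stationary on constant functions and satisfies $\eta_\alpha(x,t)(\ast) = x(g_\alpha(t))$.
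\item The maps $f$ and $f_\lambda$ are open surjections. Hence $q_\lambda$ is surjective.
\item Let $x \in X$ and $w \in X_\lambda$ satisfy $f_\lambda(w) = f_\lambda p_\lambda(x)$. Then there is an $x' \in X$ with $p_\lambda(x') = w$ and $f(x') = f(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma~\ref{pair}(1,2). The element $g_\alpha$ is a natural transformation from the inclusion $G_\alpha \to G$ to $c_\alpha$. Its realization is a homotopy $\B G_\alpha \times I \to \B G$ that moves $\ast$ along $g_\alpha$, and this induces $\eta_\alpha$. Part (3) follows from Lemma~\ref{pair}(4) and Proposition~\ref{open}.

For (4), note that $\B G_\lambda \cap \B H = \B H_\lambda$ by Lemma~\ref{pair}(3). Thus $w$ and $f(x)$ define a map on $A \coloneqq \B G_\lambda \cup \B H$. By excision and Lemma~\ref{pair}(4), the pairs $(A,\B H)$ and $(\B G,\B H)$ have trivial homology, and hence so does $(\B G,A)$. By Proposition~\ref{open}, the map extends to $\B G$.
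\end{proof}

\subsection{Maps factor through countable stages}

\begin{prop}\label{factor}
Let $Z$ be a separable metrizable space and $P$ a metric space.
\begin{enumerate}
\item Every function $u : X \times Z \to P$ that is continuous on compact subsets has the form $u' \circ (p_\lambda \times \id_Z)$ for some $\lambda<\omega_1$ and some map $u'$.
\item Every function $v : Y \times Z \to P$ that is continuous on compact subsets has the form $v' \circ (q_\lambda \times \id_Z)$ for some $\lambda<\omega_1$ and some map $v'$.
\end{enumerate}
In both cases, $\lambda$ may be replaced by any larger countable limit ordinal.
\end{prop}
\begin{proof}
We suppress the factor $\id_Z$ from the notation for maps. The final assertion is clear.

We begin with (1). Let $R_\alpha \coloneqq \sigma_\alpha p_\alpha$, a retraction of $X \times Z$ onto a subspace $\Sigma_\alpha$. These subspaces increase with $\alpha$, and $R_\alpha R_\beta = R_\alpha$ for $\alpha \leq \beta$. Let $\Sigma \coloneqq \bigcup_\alpha \Sigma_\alpha$. Each function $u\sigma_\alpha$ is continuous because its domain is metrizable.

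For each $\alpha$, fix a countable base of $X_\alpha \times Z$, and call the preimages of its members under $p_\alpha$ the \emph{cylinders of level $\alpha$}. For every cylinder $C$ and every rational $\epsilon>0$ such that $\diam u(C \cap \Sigma) > \epsilon$, choose two points of $C \cap \Sigma$ whose images are more than $\epsilon$ apart. Only countably many points are chosen for each level. By closing off in $\omega$ steps, we find a $\lambda<\omega_1$ such that every point chosen for a cylinder of level below $\lambda$ lies in $\Sigma_\lambda$. We claim that $u = uR_\lambda$.

First, let $x \in \Sigma$, and let $\epsilon>0$ be rational. Every finite subcomplex of $\B G_\lambda$ lies in some $\B G_\alpha$ with $\alpha<\lambda$. By continuity of $u\sigma_\lambda$ at $p_\lambda(x)$, there is therefore a cylinder $C$ of level below $\lambda$ that contains both $x$ and $R_\lambda(x)$ and satisfies $\diam u(C \cap \Sigma_\lambda) \leq \epsilon$. By the choice of $\lambda$, we also have $\diam u(C \cap \Sigma) \leq \epsilon$. As $\epsilon$ is arbitrary, $u(x) = uR_\lambda(x)$.

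Next, let $x \in X \times Z$ be arbitrary, and put $R_{\omega_1} \coloneqq \id$. By Notes~\ref{functions} and~\ref{eventually}, the function $\beta \mapsto R_\beta(x)$ is continuous on the compact ordinal space $[0,\omega_1]$. Hence so is $\beta \mapsto uR_\beta(x)$. By the previous paragraph, the latter takes the constant value $uR_\lambda(x)$ on $[\lambda,\omega_1)$. It follows that $u(x) = uR_\lambda(x)$. Thus (1) holds with $u' \coloneqq u\sigma_\lambda$.

For (2), apply (1) to write $vf = u'p_\lambda$. By Lemma~\ref{stages}(4) and the surjectivity of $p_\lambda$, the map $u'$ is constant on the fibers of $f_\lambda$. Since $f_\lambda$ is an open surjection, we have $u' = v'f_\lambda$ for a map $v'$. Then $vf = v'q_\lambda f$, and $f$ is surjective.
\end{proof}

\begin{corollary}\label{kspaces}
For every ANR $P$, we have $\Pi(kX,P) = \Pi(X,P)$ and $\Pi(kY,P) = \Pi(Y,P)$.
\end{corollary}
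\begin{proof}
A map $kX \times I^n \to P$ is continuous on the compact subsets of $X \times I^n$. By Proposition~\ref{factor}, it is continuous on $X \times I^n$. The same holds for $Y$.
\end{proof}

\begin{theorem}\label{isshape}
For every separable metrizable space $Z$, the map $f \times \id_Z$ is a shape equivalence. In particular, so is $f$.
\end{theorem}
\begin{proof}
We again suppress $\id_Z$. Let $P$ be an ANR. Every map $X \times Z \to P$ has the form $u'p_\lambda$, which is homotopic to $(u'e_\lambda)f$ by Lemma~\ref{stages}(2). Hence $f^*$ is surjective.

Now let $v_0,v_1 : Y \times Z \to P$ be maps, and let $h_t$ be a homotopy from $v_0f$ to $v_1f$. Apply Proposition~\ref{factor} with $Z$ and with $Z \times I$. For a sufficiently large $\lambda$, we get $v_i = v_i'q_\lambda$ and $h_t = h'_tp_\lambda$, where $h'_t$ is a homotopy. As $p_\lambda$ is surjective, $h'_i = v'_if_\lambda$ for $i=0,1$. Therefore
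\[
h'_ie_\lambda \ = \ v'_if_\lambda e_\lambda \ = \ v'_iq_\lambda \ = \ v_i,
\]
and $h'_te_\lambda$ is a homotopy from $v_0$ to $v_1$. Hence $f^*$ is injective.
\end{proof}

\section{Transfinite commutators are essential}\label{essential}

In this section we construct the target $W$. It has to be a single countable complex that sees the commutator $[g_0,g_\alpha]$ for all infinite $\alpha$ at once (Theorem~\ref{detect}).

\begin{remark}
By Lemma~\ref{pair}(4), the group $H_\omega$ maps onto every nilpotent quotient of $G_\omega$. If $\alpha$ is infinite, then $g_\alpha$ centralizes $H_\omega$, so $[g_0,g_\alpha]$ dies in every nilpotent quotient of $G$. For a finite complex $T$, the fundamental groups of $W^T$ are nilpotent. This is why we need more general compacta.
\end{remark}

\subsection{Chains in \texorpdfstring{$K$}{K}-theory}

\begin{definition}
Let $S$ be a set of ordinals and $N$ a monoid. A \emph{chain on $S$ in $N$} is a family of elements $s_{\gamma\delta} \in N$, indexed by the pairs $\gamma \leq \delta$ in $S$, such that $s_{\gamma\gamma} = 1$ and $s_{\gamma\beta}s_{\beta\delta} = s_{\gamma\delta}$ for all $\gamma \leq \beta \leq \delta$.
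\end{definition}

\begin{prop}\label{chains}
For every ordinal $0<\theta<\omega_1$, there are a compactum $T$ and a chain $t$ on $[0,\theta]$ in the multiplicative monoid of $\KU^0(T)$ such that $t_{\gamma\delta}$ has rank zero for all $\gamma<\delta$ and $t_{0\theta} \neq 0$.
\end{prop}
\begin{proof}
Let $(M,b,\mu)$ be as in Lemma~\ref{adams}. We prove by induction on $\theta$ that, moreover, $t_{0\theta}$ can be taken to be nonzero mod $3$ and of the form $c^*b$ for a map $c : T \to M$.

For $\theta = 1$, take $T \coloneqq M$ and $t_{01} \coloneqq b$. Given $(T,t,c)$ for $\theta$, pull the chain back to $T \times M$ and extend it by $t_{\gamma,\theta+1} \coloneqq t_{\gamma\theta} \times b$. The class $t_{0,\theta+1}$ is nonzero mod $3$ by Lemma~\ref{kunneth}(1), and it is the pullback of $b$ along $\mu \circ (c \times \id_M)$.

Suppose that $\theta$ is a limit ordinal. Choose a cofinal sequence $0 = \theta_0 < \theta_1 < \cdots$ in $\theta$. Each interval $[\theta_n,\theta_{n+1}]$ is order-isomorphic to $[0,\beta]$ for some $0<\beta<\theta$. The inductive hypothesis thus gives a compactum $T_n$, a chain on this interval in $\KU^0(T_n)$, and a map $c_n : T_n \to M$. Define the compactum
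\[
T \ \coloneqq \ \Bigl\{ (k_n,y_n)_{n \geq 0} \in \prod_{n \geq 0} (T_n \times M) \ \Bigm| \ y_n = \mu(c_n(k_n),y_{n+1}) \text{ for all } n \Bigr\}.
\]
Pull all the chains back to $T$. They concatenate to a chain $t$ on $[0,\theta)$: to define $t_{\gamma\delta}$, cut $[\gamma,\delta]$ at the finitely many $\theta_n$ that it contains and multiply the classes of the pieces.

View $y_n$ as a map $T \to M$. Since $\mu^*b = b \times b$, the defining equations of $T$ give
\[
y_n^*b \ = \ t_{\theta_n\theta_{n+1}} \cdot y_{n+1}^*b.
\]
So for $\gamma<\theta$, the class $t_{\gamma\theta} \coloneqq t_{\gamma\theta_n} \cdot y_n^*b$ is the same for all $n$ with $\theta_n \geq \gamma$. This extends $t$ to a chain on $[0,\theta]$ that satisfies the rank condition, and $t_{0\theta} = y_0^*b$.

Finally, $T$ is the inverse limit of the compacta $T_0 \times \cdots \times T_{n-1} \times M$, which have coordinates $k_0,\ldots,k_{n-1},y_n$. On the $n$-th of these, the class $y_0^*b$ equals $c_0^*b \times \cdots \times c_{n-1}^*b \times b$. By both parts of Lemma~\ref{kunneth}, it is nonzero mod $3$ on $T$.
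\end{proof}

\subsection{Chains give representations}

Let $N$ be a monoid with an absorbing element $0 \neq 1$. An \emph{$N$-group} is a group with a right action $w \mapsto w^n$ of $N$ by endomorphisms such that $w^0 = 1$ for all $w$. The free $N$-group $F_N(V)$ on a set $V$ is, as a group, free on the symbols $v^n$ with $v \in V$ and $n \neq 0$.

Let $s$ be a chain on $[0,\theta]$ in $N$. For $S \subseteq [0,\theta]$, write $F(S)$ for the free $N$-group on generators $v_\delta$ with $\delta \in S$. For each $\beta<\omega_1$, define an endomorphism $a_\beta$ of the $N$-group $F([0,\theta])$ by
\begin{equation}\label{action}
a_\beta(v_\delta) \ \coloneqq \
\begin{cases}
v_\delta & \text{if } \delta \leq \beta, \\
v_\delta\, v_\beta^{\,s_{\beta\delta}} & \text{if } \delta > \beta.
\end{cases}
\tag{$\mathtt{act}$}
\end{equation}
This is an automorphism. Its inverse sends $v_\delta$ to $v_\delta\,(v_\beta^{\,s_{\beta\delta}})^{-1}$ for $\delta>\beta$.

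\begin{lemma}\label{rep}
The assignment $g_\beta \mapsto a_\beta$ defines an action $\rho_s$ of $G$ on $F([0,\theta])$.
\end{lemma}
\begin{proof}
Let $\gamma<\beta<\alpha$ and $h \coloneqq a_\beta a_\gamma a_\beta^{-1}$. We must show that $h$ commutes with $a_\alpha$. We may assume that $\alpha<\theta$, as otherwise $a_\alpha$ is the identity. For $\delta>\beta$, the chain identity gives
\[
a_\gamma\bigl(a_\beta^{-1}(v_\delta)\bigr)
\ = \ v_\delta\, v_\gamma^{\,s_{\gamma\delta}} \bigl(v_\beta^{\,s_{\beta\delta}}\, v_\gamma^{\,s_{\gamma\beta}s_{\beta\delta}}\bigr)^{-1}
\ = \ v_\delta\,\bigl(v_\beta^{\,s_{\beta\delta}}\bigr)^{-1}
\ = \ a_\beta^{-1}(v_\delta).
\]
Thus $h$ fixes $v_\delta$ for all $\delta>\beta$.

If $\delta>\alpha$, then $h$ fixes both $v_\delta$ and $a_\alpha(v_\delta)$. If $\delta \leq \alpha$, then $a_\alpha$ fixes both $v_\delta$ and $h(v_\delta)$, because $h$ preserves $F([0,\alpha])$. In either case, $ha_\alpha$ and $a_\alpha h$ agree on $v_\delta$.
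\end{proof}

The automorphism $a_\beta$ may move infinitely many generators. To land in a fixed countable group, we change the basis. Let $\alpha$ be an infinite countable ordinal, and take $\theta \coloneqq \alpha+1$. Enumerate $[0,\alpha+1]$ without repetition as $\delta_1,\delta_2,\ldots$, starting with
\[
\delta_1 = 0, \qquad \delta_2 = \alpha, \qquad \delta_3 = \alpha+1.
\]
For $m \geq 3$, define
\[
S_m \coloneqq \{\delta_1,\ldots,\delta_m\}, \qquad Q_m \coloneqq \langle\, g_\beta \mid \beta \in S_m \text{ and } \beta+1 \in S_m \,\rangle.
\]
The subgroups $Q_m$ increase, and their union is $G_{\alpha+1}$. For $n \geq 4$, let $\gamma_n$ be the largest element of $S_{n-1}$ below $\delta_n$. Define
\[
x_n \coloneqq v_{\delta_n} \quad (n \leq 3), \qquad\qquad
x_n \coloneqq v_{\delta_n}\bigl(v_{\gamma_n}^{\,s_{\gamma_n\delta_n}}\bigr)^{-1} \quad (n \geq 4).
\]
This substitution is triangular, so $x_1,\ldots,x_m$ is a basis of the $N$-group $F(S_m)$ for every $m \geq 3$. We use it to identify $F([0,\alpha+1])$ with $F_N(x_1,x_2,\ldots)$.

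\begin{lemma}\label{finitary}
Let $g \in Q_m$. Then $\rho_s(g)$ preserves $F(S_m)$ and fixes $x_n$ for all $n>m$. As an automorphism of $F_N(x_1,x_2,\ldots)$, it depends only on the restriction of $s$ to $S_m$.
\end{lemma}
\begin{proof}
It suffices to treat $g = g_\beta$ with $\beta,\beta+1 \in S_m$. By \eqref{action}, the automorphism $a_\beta$ preserves $F(S_m)$. Both its restriction to $F(S_m)$ and the basis $x_1,\ldots,x_m$ depend only on the restriction of $s$ to $S_m$.

Let $n>m$. If $\delta_n<\beta$, then $a_\beta$ fixes $v_{\delta_n}$ and $v_{\gamma_n}$, hence $x_n$. Otherwise $\delta_n>\beta+1$, and so $\gamma_n \geq \beta+1$. In this case,
\[
a_\beta(x_n) \ = \ v_{\delta_n}\, v_\beta^{\,s_{\beta\delta_n}} \bigl(v_{\gamma_n}^{\,s_{\gamma_n\delta_n}}\, v_\beta^{\,s_{\beta\gamma_n}s_{\gamma_n\delta_n}}\bigr)^{-1} \ = \ x_n. \qedhere
\]
\end{proof}

\subsection{Construction of the target}

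By Proposition~\ref{model}, there is a countable simplicial monoid $N = N^\circ \sqcup \{1\}$ with an absorbing vertex $0 \in N^\circ$ such that $|N^\circ| \simeq \BU$ and multiplication on $N^\circ$ represents the product of $K$-theory classes of rank zero.

In each simplicial degree $k$, let $\Gamma_k$ be the group of those automorphisms of the $N_k$-group $F_{N_k}(x_1,x_2,\ldots)$ that fix all but finitely many of the $x_n$. An endomorphism is specified by the images of the $x_n$. Applying a simplicial operator to these images preserves composites and identities. Thus $\Gamma$ is a countable simplicial group. Let $\Gamma^\circ$ be its identity component.

The CW complex $\B\Gamma^\circ$ is countable and simply connected, and the canonical map $|\Gamma^\circ| \to \Omega\B\Gamma^\circ$ is a homotopy equivalence. Every countable CW complex is homotopy equivalent to a countable locally finite simplicial complex~\cite[Theorem 1]{Mil}, which is a separable ANR.

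\begin{definition}\label{target}
From now on, $W$ is a countable locally finite simplicial complex homotopy equivalent to $\B\Gamma^\circ$.
\end{definition}

\begin{theorem}\label{detect}
For every infinite $\alpha<\omega_1$, there are a compactum $T$ and a map $\Phi : \B G \to W^T$ such that $\Phi_*(g_0)$ and $\Phi_*(g_\alpha)$ do not commute in $\pi_1(W^T,\Phi(\ast))$.
\end{theorem}
\begin{proof}
We may replace $W$ by $\B\Gamma^\circ$. Thanks to the retraction $r_{\alpha+1}$, we may also replace $G$ by $G_{\alpha+1} = \bigcup_m Q_m$.

\medskip
\noindent\textbf{Families of homomorphisms on $Q_m$.}
Let $D_m$ be the simplicial set of chains $s$ on $S_m$ in $N$ such that $s_{\gamma\delta} \in N^\circ$ for all $\gamma<\delta$. A chain on a finite set is freely determined by its entries at consecutive elements. Hence $D_m \cong (N^\circ)^{m-1}$, which is connected.

Such a chain extends to $[0,\alpha+1]$, compatibly with the simplicial operators. Indeed, put $s_{\gamma\delta} \coloneqq s_{\bar\gamma\bar\delta}$, where $\bar\delta$ is the largest element of $S_m$ not exceeding $\delta$. By Lemmas~\ref{rep} and~\ref{finitary}, we obtain a simplicial map
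\[
D_m \times Q_m \to \Gamma, \qquad (s,g) \mapsto \rho_s(g),
\]
which is a homomorphism in the second variable and is independent of the choice of extension. If $s_{\gamma\delta} = 0$ for all $\gamma<\delta$ in $S_m$, then $Q_m$ acts trivially on $F(S_m)$, and so $\rho_s(g) = \id$ by Lemma~\ref{finitary}. As $D_m$ is connected, our map takes values in $\Gamma^\circ$.

Passing to nerves and realizations, we get maps
\[
\Psi_m \ : \ |D_m| \times \B Q_m \to \B\Gamma^\circ
\]
that send $|D_m| \times \{\ast\}$ to $\ast$. By the independence just noted, the restriction of $\Psi_{m+1}$ to $|D_{m+1}| \times \B Q_m$ is the composite of $\Psi_m$ with the restriction of chains $|D_{m+1}| \to |D_m|$.

\medskip
\noindent\textbf{Assembly over a compactum.}
Let $(T,t)$ be given by Proposition~\ref{chains} for $\theta = \alpha+1$. For each $m \geq 3$, choose a map $\kappa_m : T \to |D_m| \cong |N^\circ|^{m-1}$ whose components represent the classes $t_{\gamma\delta}$ for consecutive elements $\gamma<\delta$ of $S_m$. As $t$ is a chain, the $(\gamma,\delta)$-entry of $\kappa_m$ represents $t_{\gamma\delta}$ for \emph{all} $\gamma<\delta$ in $S_m$. In particular, the composite of $\kappa_{m+1}$ with $|D_{m+1}| \to |D_m|$ is homotopic to $\kappa_m$.

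Let $\Phi_m : \B Q_m \to (\B\Gamma^\circ)^T$ be adjoint to $\Psi_m \circ (\kappa_m \times \id)$. It sends $\ast$ to the constant function at $\ast$, and the restriction of $\Phi_{m+1}$ to $\B Q_m$ is pointed homotopic to $\Phi_m$. Repeated use of the homotopy extension property yields a pointed map $\Phi : \B G_{\alpha+1} \to (\B\Gamma^\circ)^T$ whose restriction to each $\B Q_m$ is pointed homotopic to $\Phi_m$. Under the bijection
\[
\pi_1\bigl((\B\Gamma^\circ)^T\bigr) \ = \ [T,\Omega\B\Gamma^\circ] \ \cong \ [T,|\Gamma^\circ|],
\]
the element $\Phi_*(g)$, for $g \in Q_m$, is the class of the map $k \mapsto \rho_{\kappa_m(k)}(g)$.

\medskip
\noindent\textbf{Detection of the commutator.}
Since $\BU$ is a connected loop space, there are a simplicial group $J$ and a weak equivalence $j : N^\circ \to J$ with $j(0) = 1$. Define a homomorphism of simplicial groups $\bar\jmath : F_N(x_1,x_2,\ldots) \to J$ by sending $x_1^{\,n}$ to $j(n)$ for $n \in N^\circ$ and sending all other free generators to $1$. Let $\tau : \Gamma^\circ \to J$ be the simplicial map $\tau(a) \coloneqq \bar\jmath(a(x_3))$.

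Choose $m$ with $g_0,g_\alpha \in Q_m$. Recall that $x_1 = v_0$, $x_2 = v_\alpha$, and $x_3 = v_{\alpha+1}$. For $s \in D_m$, put $n \coloneqq s_{0,\alpha+1}$ and $n' \coloneqq s_{\alpha,\alpha+1}$. Formula \eqref{action} and the identity $s_{0\alpha}n' = n$ give
\[
a_0a_\alpha(x_3) \ = \ x_3\, x_1^{\,n}\, x_2^{\,n'}\, x_1^{\,n}, \qquad\qquad a_\alpha a_0(x_3) \ = \ x_3\, x_2^{\,n'}\, x_1^{\,n}.
\]
Therefore $\tau\rho_s(g_0g_\alpha) = j(n)^2$ and $\tau\rho_s(g_\alpha g_0) = j(n)$.

Let $\xi$ be the image of $t_{0,\alpha+1}$ under the bijection $j_* : [T,|N^\circ|] \to [T,|J|]$. As $t_{0,\alpha+1} \neq 0$, it is a nontrivial element of the group $[T,|J|]$. We have shown that $\tau_*\Phi_*(g_0g_\alpha) = \xi^2$ and $\tau_*\Phi_*(g_\alpha g_0) = \xi$. Hence $\Phi_*(g_0g_\alpha) \neq \Phi_*(g_\alpha g_0)$.
\end{proof}

\section{Restriction is not a strong shape equivalence}\label{notstrong}

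We return to the notation of Section~\ref{shape}, with $W$ as in Definition~\ref{target}. On any of our function spaces, let $\ev$ denote evaluation at the vertex $\ast$. For $g \in G$, the map $(x,t) \mapsto x(g(t))$ is a self-homotopy of $\ev : X \to W$. Identifying $G$ with $\pi_1(\B G)$, we obtain a homomorphism
\[
\ell \ : \ G \to \pi(X,\ev).
\]

\begin{lemma}\label{noncommute}
For every infinite $\alpha<\omega_1$, the elements $\ell(g_0)$ and $\ell(g_\alpha)$ do not commute.
\end{lemma}
\begin{proof}
By Note~\ref{functions}(3), the map $\Phi : \B G \to W^T$ of Theorem~\ref{detect} has a continuous transpose $T \to X$. Precomposition with it is a homomorphism $\pi(X,\ev) \to \pi_1(W^T,\Phi(\ast))$ that takes $\ell(g)$ to $\Phi_*(g)$.
\end{proof}

\begin{lemma}\label{commute}
Each element of the image of $f^* : \pi(Y,\ev) \to \pi(X,\ev)$ commutes with $\ell(g_\lambda)$ for some countable limit ordinal $\lambda$.
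\end{lemma}
\begin{proof}
Let $h : Y \times I \to W$ be a self-homotopy of $\ev$. By Proposition~\ref{factor}, we have $h = h' \circ (q_\lambda \times \id_I)$ for some $\lambda$. As $q_\lambda$ is surjective, $h'$ is a self-homotopy of $\ev : Y_\lambda \to W$.

By Lemma~\ref{stages}(1,2), the composite $f_\lambda\eta_\lambda$ is a homotopy from $q_\lambda f$ to itself, and $\ev \circ f_\lambda\eta_\lambda$ represents $\ell(g_\lambda)$. Consider the map
\[
X \times I \times I \to W, \qquad (x,s,t) \ \mapsto \ h'\bigl(f_\lambda\eta_\lambda(x,s),\,t\bigr).
\]
Its sides $t=0$ and $t=1$ both represent $\ell(g_\lambda)$, and its sides $s=0$ and $s=1$ both represent $f^*[h]$. Hence these two elements commute.
\end{proof}

\begin{theorem}\label{main}
The restriction map $f : W^{\B G} \to W^{\B H}$ is a shape equivalence but not a strong shape equivalence. Its source and target are Tychonoff spaces of weight at most $\aleph_1$. The induced map between the associated Hausdorff $k$-spaces is also a shape equivalence but not a strong shape equivalence.
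\end{theorem}
\begin{proof}
The map $f$ is a shape equivalence by Theorem~\ref{isshape}. By Lemmas~\ref{noncommute} and~\ref{commute}, the element $\ell(g_0)$ is not in the image of $f^* : \pi(Y,\ev) \to \pi(X,\ev)$. So $f$ is not a strong shape equivalence. The remaining assertions follow from Note~\ref{functions}(2) and Corollary~\ref{kspaces}.
\end{proof}

\begin{note}
Base $X$ and $Y$ at the constant functions with a given value in $W$. The homotopies $\eta_\lambda$ are then pointed, and the factorization of a pointed map or homotopy is again pointed. So the proof of Theorem~\ref{isshape} shows that $f$ is a pointed shape equivalence. The self-homotopy representing $\ell(g_0)$ is pointed as well, so $f$ is not a pointed strong shape equivalence.
\end{note}

\begin{corollary}\label{pushout}
Shape equivalences are not stable under homotopy pushouts.
\end{corollary}
\begin{proof}
Let $D \coloneqq Y \cup_f (X \times I) \cup_f Y$ be the double mapping cylinder. The inclusion $i : Y \to D$ of one end is the homotopy pushout of $f$ along itself.

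Consider two maps $D \to W$ that equal $\ev$ on both ends. On the cylinder, let the first be the constant homotopy and the second be $(x,t) \mapsto x(g_0(t))$. They have the same composite with $i$. A homotopy between them would restrict on the two ends to elements of $\pi(Y,\ev)$. Its restriction to the cylinder would express $\ell(g_0)$ as the quotient of their images under $f^*$. This is impossible by the proof of Theorem~\ref{main}, so $i^* : [D,W] \to [Y,W]$ is not injective.
\end{proof}

Our construction relies on a system of length $\omega_1$, which leaves the following case open.

\begin{question}
Is every shape equivalence between metrizable spaces, in particular between compacta, a strong shape equivalence?
\end{question}

\appendix

\section{Restriction along a homology equivalence}

\begin{prop}\label{open}
Let $(L,A)$ be a CW pair with $H_*(L,A;\Z) = 0$, and let $W$ be a simply connected ANR. Then the restriction map $W^L \to W^A$ is an open surjection.
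\end{prop}
\begin{proof}
The obstruction groups $H^{n+1}(L,A;\pi_nW)$ vanish, so the map is surjective. To prove that it is open, let $\varphi \in W^L$, let $L_0$ be a finite subcomplex, and let $U$ be a neighborhood of $\varphi|_{L_0}$ in $W^{L_0}$. We must show that every $\psi$ in some neighborhood of $\varphi|_A$ has an extension to $L$ whose restriction to $L_0$ lies in $U$.

Let $d \coloneqq \max(1,\dim L_0)$. The cellular chain complex $C_*(L,A)$ is contractible, and a contraction takes each cell to a finite sum of cells. So there are finite subcomplexes $L_0 \subseteq L_1 \subseteq \cdots \subseteq L_d$ such that each chain map
\[
C_*(A \cup L_{i-1},A) \to C_*(A \cup L_i,A)
\]
is null-homotopic.

We claim that any two maps $A \cup L_d \to W$ that agree on $A$ are homotopic relative to $A$ on $A \cup L_0$. More precisely, for $1 \leq n \leq d$, they are homotopic relative to $A$ on the union of $A$ and the $n$-skeleton of $L_{d-n+1}$. For $n=1$, this holds because $W$ is simply connected. Suppose that it holds for $n-1$. The obstruction to continuing over the $n$-skeleton is a difference class in $H^n(A \cup L_{d-n+2},A;\pi_nW)$. This class restricts to zero on $(A \cup L_{d-n+1},A)$, which completes the induction.

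Embed $W$ as a closed subset of a normed space, and choose a retraction $r$ of a neighborhood onto $W$. Suppose that $\psi \in W^A$ is within $\epsilon$ of $\varphi$ on the compact set $A \cap L_d$. By Dugundji's extension theorem, $\psi-\varphi$ extends from $A \cap L_d$ to a continuous function $\zeta$ on $L_d$ of norm at most $\epsilon$. If $\epsilon$ is sufficiently small, independently of $\psi$, then $r \circ (\varphi+\zeta)$ is defined on $L_d$ and its restriction to $L_0$ lies in $U$. Together with $\psi$, it defines a map $\chi : A \cup L_d \to W$.

By surjectivity, $\psi$ also has an extension $\chi' : L \to W$. By the claim, $\chi$ and $\chi'$ are homotopic on $A \cup L_0$. The homotopy extension property now extends $\chi|_{A \cup L_0}$ to $L$, as required.
\end{proof}

\section{A strict model for products in \texorpdfstring{$K$}{K}-theory}

\begin{prop}\label{model}
There is a countable simplicial semigroup $N^\circ$ with an absorbing vertex $0$ and a homotopy equivalence $|N^\circ| \simeq \BU$ under which multiplication represents the product of $K$-theory classes of rank zero.
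\end{prop}
\begin{proof}
Periodic complex $K$-theory is represented by an associative $S$-algebra~\cite[Chapter VIII]{EKMM}, hence by a symmetric ring spectrum $R$ of simplicial sets~\cite{Sch}. After fibrant replacement among ring spectra~\cite{SS}, we may assume that $R$ is an $\Omega$-spectrum. Its zeroth level $R_0$ is then a simplicial monoid whose base point is absorbing. We have $|R_0| \simeq \Z \times \BU$, and multiplication represents the product in $\KU^0$. The component $R_0^\circ$ of the base point is a subsemigroup with all the required properties except countability.

The homotopy groups of $R_0^\circ$ are countable. Hence every countable simplicial subset of $R_0^\circ$ lies in a countable simplicial subset whose inclusion is a weak equivalence. It also lies in a countable simplicial subsemigroup. Starting from $\{0\}$, apply these two enlargements alternately, and let $N^\circ$ be the union.
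\end{proof}

\end{document}
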